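\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Gal}{\operatorname{Gal}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\begin{document}
\title{Polynomials of arbitrary degree represented by norm forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For each $d$ we give a class of extensions $K/k$ of number fields, with members of every prime degree, for which
$$f(t)=N_{K/k}(x)\ne 0$$
satisfies the Hasse principle for all polynomials $f$ of degree at most $d$ with rational coefficients. The result is unconditional. It is proved by combining a lower bound sieve with the action of the Galois group of $k$.
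\end{abstract}

\section{Introduction}

Let $k$ be a number field, let $K/k$ be an extension with basis $\omega_1,\ldots,\omega_n$, and put
$$\bN(x_1,\ldots,x_n)=N_{K/k}(x_1\omega_1+\ldots+x_n\omega_n).$$
Our subject is the equation
\begin{equation}\label{eq}
f(t)=\bN(x_1,\ldots,x_n)\ne 0,
\end{equation}
in which $f$ is a nonzero polynomial over $k$. The main case is that of a single variable $t$, but we also allow $t=(t_1,\ldots,t_l)$. The equation satisfies the Hasse principle if solubility over every completion $k_v$ implies solubility over $k$. A conjecture of Colliot-Th\'el\`ene \cite{ct} predicts that any failure of this principle is explained by the Brauer--Manin obstruction.

For one variable, the known cases of the conjecture concern polynomials whose irreducible factors have small degree. Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{css} treat $n=2$ and $\deg f\leq 4$, while Colliot-Th\'el\`ene and Salberger \cite{ctsal} treat $n=3$ and $\deg f\leq 3$. Over $\Q$ the field $K$ may be arbitrary if $f$ is quadratic, by work of Browning and Heath-Brown \cite{bhb} and of Derenthal, Smeets and Wei \cite{dsw}. The same is true if $f$ is a product of linear factors, by Browning and Matthiesen \cite{bm}. When $n=2$, Achenjang and Woo \cite{aw} allow one imaginary quadratic factor alongside the linear ones. Irving \cite{irving} used a sieve to prove the Hasse principle for irreducible cubics and a class of fields in which few primes fail to be local norms. Shute \cite{shute} extended this to products of factors of degree at most $3$.

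Much less is known for irreducible polynomials of large degree. For cyclic $K/k$ the conjecture follows from Schinzel's hypothesis \cite{ctsan,ctsd}. There are also results for random polynomials, due to Skorobogatov and Sofos \cite{ss} and to Browning, Sofos and Ter\"av\"ainen \cite{bst}. We know of no published theorem giving a nontrivial extension for which the Hasse principle holds for all rational polynomials of a given large degree.

Our main theorem provides a class of such extensions. Throughout the paper we write
$$R=R(d)=(d+1)(8d+18).$$
The word \emph{thin} is used in the sense of Serre \cite[Chapter 3]{serre}. A set which is not thin is in particular Zariski dense.

\begin{thm}\label{main}
Let $d\geq 1$, let $k/k_0$ be a Galois extension of number fields and let $K/k$ have prime degree. Let $W$ be a finite set of places of $k_0$ which contains the infinite places and the places below those ramified in $K/k$. Assume the following.
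\begin{enumerate}
\item Every element of $k_0^*$ is a local norm from $K$ at each place of $k$ above $W$.
\item Given any primes $\fp_1,\ldots,\fp_R$ of $k$ which are not above $W$, there is a $\gamma\in\Gal(k/k_0)$ such that none of $\gamma\fp_1,\ldots,\gamma\fp_R$ is inert in $K$.
\end{enumerate}
Then (\ref{eq}) satisfies the Hasse principle over $k$ for every nonzero polynomial $f\in k_0[t_1,\ldots,t_l]$ of degree at most $d$. Moreover, when there is a solution, the set of solutions is not thin.
\end{thm}

Examples can be written down for any $d$ and any prime $q$, with $k_0=\Q$. Put $M=q^{R+1}$. Take a monic $\Phi\in\Z[x]$ of degree $M$ and Galois group $S_M$, such that some prime not dividing its discriminant divides $\Phi(0)$ exactly once. Call its roots $\theta_1,\ldots,\theta_M$. Let $W$ consist of $\infty$ and the primes dividing $q\Phi(0)$, and choose rationals $c_1,\ldots,c_u$ which generate $\Q_w^*/\Q_w^{*q}$ for all $w\in W$. We then set
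\begin{equation}\label{example}
\begin{gathered}
k=\Q(\theta_1,\ldots,\theta_M,\zeta_q,c_1^{1/q},\ldots,c_u^{1/q}),\\
\alpha=\theta_1\theta_2^2\cdots\theta_M^M,\qquad K=k(\alpha^{1/q}).
\end{gathered}
\end{equation}
The hypotheses are checked in Section \ref{exsec}, and we obtain the following.

\begin{cor}\label{cor}
For every $d\geq 1$ and every prime $q$ there is a cyclic extension $K/k$ of number fields, of degree $q$, such that (\ref{eq}) satisfies the Hasse principle for all nonzero polynomials of degree at most $d$ with rational coefficients.
\end{cor}

For $q=2$ and $l=1$ these are the generalised Ch\^atelet surfaces $x^2-\alpha y^2=f(t)$. No relation between $f$ and $K$ is required. A proportion $1-1/q$ of the primes of $k$ are inert in $K$, so the obstructing primes are not rare, as they are in \cite{irving,shute}.

The second hypothesis of Theorem \ref{main} can never hold when $k=k_0$. Without it, our method still confines the difficulty to finitely many elements of the absolute Galois group.

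\begin{thm}\label{second}
Let $k$ be any number field, let $f\in k[t]$ be a nonconstant separable polynomial in one variable and let $n\geq 2$. There is a finite set $\Sigma\subset\Gal(\bar k/k)$ with the following property. Suppose that $K/k$ has degree $n$ and satisfies the Hasse norm principle. Suppose also that each $\sigma\in\Sigma$ permutes the $k$-embeddings of $K$ in cycles whose lengths have greatest common divisor $1$. Then (\ref{eq}) satisfies the Hasse principle and, when there is a solution, the set of solutions is not thin.
\end{thm}

For instance, if $q$ is prime then this applies to $\Q(c^{1/q})$ for all $c$, other than $q$th powers, in a subgroup of finite index in $\Q^*$.

The proofs do not sieve out all the obstructing primes, which seems impossible at present when $d$ is large. We use the sieve only to produce a value $f(t)$ with at most $R$ uncontrolled prime factors. We know nothing about how these primes split, but the bound $R$ does not depend on $k$. We may therefore take $k$ so symmetric that they are harmless for some conjugate of $K$. This gives a solution of a conjugate equation, and conjugating back solves (\ref{eq}).

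The reduction to local norms follows Irving \cite{irving}. The idea of making up for a bounded number of unknown primes by having several targets available goes back to work on Artin's primitive root conjecture by Gupta and Murty \cite{gm} and Heath-Brown \cite{hb}.

Our results fall short of Colliot-Th\'el\`ene's conjecture. In Theorem \ref{main} the field $k$ is large and $f$ must be defined over $k_0$. In Theorem \ref{second} the set $\Sigma$ comes from a compactness argument, so we cannot say whether a given field such as $\Q(i)$ is covered. We also do not prove weak approximation.

\section{Algebraic Reduction of the Problem}

For a place $v$ of $k$ let $N_v(K)$ be the image of the norm map $(K\otimes_k k_v)^*\to k_v^*$. This is an open subgroup containing $k_v^{*n}$. The Hasse norm principle asserts that an element of $k^*$ lying in every $N_v(K)$ is a norm from $K$. It holds for all extensions of prime degree, by a theorem of Bartels \cite{bartels}.

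\begin{lem}\label{local}
Let $\fp$ be unramified in $K/k$, and let $h$ be the greatest common divisor of the residue degrees of the primes above $\fp$. Then $N_\fp(K)$ consists of the elements of $k_\fp^*$ whose valuation is divisible by $h$.
\end{lem}
\begin{proof}
The norms from an unramified extension of local fields are the elements whose valuation is divisible by the degree. The group $N_\fp(K)$ is the product of these norm groups over the primes above $\fp$.
\end{proof}

We call an unramified prime \emph{bad} for $K$ if $h>1$. Thus units are local norms at all unramified primes, and every nonzero element is a local norm at an unramified prime which is not bad. When $K/k$ has prime degree the bad primes are the inert ones.

Next we show that if there are few solutions then congruence conditions on $t$ can exclude all of them. This is a variant of the argument of Colliot-Th\'el\`ene and Ekedahl given in \cite[Sections 3.5 and 3.6]{serre}. Note that the empty set is thin.

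\begin{lem}\label{thin}
Suppose that the solutions of (\ref{eq}) over $k$ form a thin set, and let $S$ be a finite set of places. There are a finite set $T$ of primes, disjoint from $S$, and nonempty open sets $B_\fp\subseteq k_\fp^l$, for $\fp\in T$, such that:
\begin{enumerate}
\item the values of $f$ on $B_\fp$ are $\fp$-adic units;
\item if $t\in k^l$ lies in $B_\fp$ for all $\fp\in T$ then $f(t)\notin N_{K/k}(K^*)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V$ be the variety (\ref{eq}). It is a torsor under the norm one torus of $K/k$ over the open set $f\ne 0$, so it is smooth and geometrically integral. By assumption
\begin{equation}\label{cover}
V(k)\subseteq Z(k)\cup\bigcup_{i=1}^j\pi_i(Y_i(k)),
\end{equation}
where $Z$ is a proper closed subset and the $\pi_i$ are dominant, generically finite morphisms of degree at least $2$ from integral varieties. By enlarging $Z$ we may assume that each $Y_i$ is geometrically integral and is finite \'etale over $U=V\setminus Z$. Away from finitely many primes these objects extend to integral models with the same properties, on which $f$ is invertible and the projection to $t$ is smooth.

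We use \cite[Theorem 3.6.2]{serre} together with the Lang--Weil estimate. These show that there are a finite extension $k_i/k$ and a constant $c<1$ such that, for almost all $\fp$ which split completely in $k_i$, the set $U(\F_\fp)$ is nonempty and at most a proportion $c$ of it lies in $\pi_i(Y_i(\F_\fp))$. We can therefore choose distinct primes $\fp_0,\ldots,\fp_j$ of good reduction, outside $S$ and unramified in $K$, and points $P_i\in U(\F_{\fp_i})$ with
$$P_i\notin\pi_i(Y_i(\F_{\fp_i}))\qquad(1\leq i\leq j).$$
A point of $V(k)$ which is integral at each $\fp_i$ and reduces to $P_i$ does not lie on $Z$. Nor does it lie in $\pi_i(Y_i(k))$, because a preimage under a finite morphism would again be integral at $\fp_i$. By (\ref{cover}) there is no such point.

Let $T=\{\fp_0,\ldots,\fp_j\}$, and let $B_{\fp_i}$ be the residue class given by the $t$-coordinates of $P_i$. The first assertion is clear. Suppose that $t\in k^l$ lies in all of these classes and that $f(t)$ is a norm. The fibre of $V$ over $t$ is then isomorphic to the norm one torus. By Hensel's lemma it has a $k_{\fp_i}$-point reducing to $P_i$, for each $i$. A torus satisfies weak approximation at any finite set of primes which are unramified in its splitting field \cite[Corollaire 3.5]{sansuc}. Hence the fibre has a $k$-point reducing to every $P_i$, which we have seen to be impossible.
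\end{proof}

The analytic input is the next result, which is proved in Sections \ref{lodsec}--\ref{sievesec}. Its important feature is that the bound $R$ is independent of $k$, of $S$ and of the sets $B_v$.

\begin{prop}\label{almost}
Let $f\in k[t_1,\ldots,t_l]$ be nonzero and of degree at most $d$. Let $S$ be a finite set of places, including the infinite ones, such that $f$ takes a unit value on $k_\fp^l$ for each $\fp\notin S$. For $v\in S$ let $B_v\subseteq k_v^l$ be open and nonempty. Then there is a $t\in k^l$, lying in every $B_v$, such that $f(t)$ is nonzero and is a unit at all but at most $R$ of the primes outside $S$.
\end{prop}

The condition on $S$ holds as soon as $S$ is large enough, since any nonzero value of $f$ on $k^l$ is a unit almost everywhere. We now apply the proposition to several extensions at once.

\begin{lem}\label{key}
Let $f$ be nonzero and of degree at most $d$, and let $K_1,\ldots,K_j$ be extensions of $k$ satisfying the Hasse norm principle. Suppose that:
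\begin{enumerate}
\item for each place $v$ there is a $t\in k_v^l$ with $f(t)\in\bigcap_i N_v(K_i)$;
\item for each $i$, the solutions over $k$ of (\ref{eq}) with $K=K_i$ form a thin set.
\end{enumerate}
Then, outside any finite set of places $S$, there is a set of at most $R$ primes, unramified in all the $K_i$, which contains a bad prime for each $K_i$.
\end{lem}
\begin{proof}
Enlarge $S$ so that it is allowed in Proposition \ref{almost} and contains every place ramified in some $K_i$. For $v\in S$ let
$$B_v=\Big\{t\in k_v^l:f(t)\in\bigcap_i N_v(K_i)\Big\},$$
which is open and nonempty. Applying Lemma \ref{thin} to $K_1,\ldots,K_j$ in turn, we obtain sets $T_1,\ldots,T_j$, disjoint from $S$ and from one another, and open sets $B_\fp$ for the primes in them. Put $S'=S\cup T_1\cup\ldots\cup T_j$. Let $t$ be the point supplied by Proposition \ref{almost} for $S'$, and let $Q$ be the set of primes outside $S'$ at which $f(t)$ is not a unit. Thus $\#Q\leq R$.

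Fix $i$. The conditions at $T_i$ ensure that $f(t)$ is not a norm from $K_i$. By the Hasse norm principle there is a place $v$ with $f(t)\notin N_v(K_i)$. This place is not in $S$, by the definition of $B_v$. It is therefore an unramified prime, and Lemma \ref{local} shows that it is bad for $K_i$ and that $f(t)$ is not a unit there. Since $f(t)$ is a unit at all the primes of $T_1\cup\ldots\cup T_j$, we must have $v\in Q$.
\end{proof}

\section{Levels of Distribution}\label{lodsec}

Let $\cO$ be the ring of integers of $k$, let $m=[k:\Q]$ and write $|\fd|$ for the norm of an ideal. Until the end of Section \ref{onevar}, $f\in\cO[t]$ is a separable polynomial in one variable of degree $d\geq 1$. We put $s=d+1$, so that $R=s(8s+10)$, and work with the binary form
$$F(a,b)=b^{s}f(a/b).$$
Let $S_0$ be a finite set of places containing the infinite places, the primes dividing the leading coefficient of $f$, and all primes of norm below a constant which will be fixed in Lemma \ref{rho}. We are given a finite set $S\supseteq S_0$ and nonempty open sets $B_v\subseteq k_v$ for $v\in S$. We may assume that $f$ has no zero in any $B_v$. Implied constants may depend on all of these data.

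By weak approximation there are $a_0,b_0\in\cO$, with $b_0\ne 0$, such that $a_0/b_0$ lies in every $B_v$. Choose an ideal $\Delta$ composed of sufficiently high powers of the primes in $S$, and a sufficiently small closed ball $\cR\subset(k\otimes\R)^2\cong\R^{2m}$ centred at $(a_0,b_0)$. For large $H$ define
$$\ca=\{(a,b)\in\cO^2\cap H\cR:(a,b)\equiv(a_0,b_0)\bmod\Delta\}.$$
Every $(a,b)\in\ca$ then has $b\ne 0$ and $a/b\in B_v$ for all $v\in S$. In addition
\begin{equation}\label{size}
0<|N_{k/\Q}F(a,b)|\ll H^{ms}.
\end{equation}

The letter $\fd$ will denote a squarefree ideal with no prime factor in $S$. Let $\rho(\fd)$ be the number of pairs $(a,b)$ modulo $\fd$ for which $\fd\mid F(a,b)$, and let $g(\fd)=\rho(\fd)/|\fd|^2$. Both functions are multiplicative. Modulo $\fp$ the polynomial $f$ has at most $d$ roots, so $\rho(\fp)\leq|\fp|+d(|\fp|-1)$ and
\begin{equation}\label{gbound}
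g(\fp)\leq s/|\fp|.
\end{equation}
Let $X$ be the volume of $H\cR$ divided by the covolume of $\Delta\times\Delta$, so that $X\asymp H^{2m}$. We define $r(\fd)$ by
$$\#\{(a,b)\in\ca:\fd\mid F(a,b)\}=g(\fd)X+r(\fd).$$

\begin{lem}\label{lod}
If $D\leq H^m$ then
$$\sum_{|\fd|\leq D}|r(\fd)|\ll H^{2m-1}D^{1/m}(\log H)^s.$$
\end{lem}
\begin{proof}
The pairs being counted are the points of $H\cR$ in $\rho(\fd)$ cosets of the lattice $\Lambda=\fd\Delta\times\fd\Delta$, whose covolume is $\asymp|\fd|^2$. By Minkowski's theorem $\fd\Delta$ has a nonzero element $\xi$ all of whose conjugates are $O(|\fd|^{1/m})$. Since $\xi\cO\subseteq\fd\Delta$, every point of $\R^{2m}$ is within $O(|\fd|^{1/m})$ of $\Lambda$. The Voronoi cell of $\Lambda$ thus has diameter $O(|\fd|^{1/m})$, which is $O(H)$. The cells meeting the boundary of $H\cR$ have total volume $O(H^{2m-1}|\fd|^{1/m})$, and it follows that
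$$r(\fd)\ll g(\fd)H^{2m-1}|\fd|^{1/m}.$$
Finally, (\ref{gbound}) and Mertens' theorem for $k$ give
$$\sum_{|\fd|\leq D}g(\fd)\leq\prod_{|\fp|\leq D}\Big(1+\frac{s}{|\fp|}\Big)\ll(\log H)^s.\qedhere$$
\end{proof}

The level $H^m$ in this lemma and the bound $H^{ms}$ in (\ref{size}) depend on $m$ in the same way. This is why $R$ will be independent of $k$.

\section{The Function $g$}

We need two estimates for products involving $g$.

\begin{lem}\label{rho}
If $S_0$ contains all primes of norm below a suitable constant, depending only on $k$ and $d$, then for every $w>1$ we have
\begin{equation}\label{block}
\prod_{\substack{w\leq|\fp|<w^2\\ \fp\notin S}}(1-g(\fp))\geq e^{-s}
\qquad\text{and}\qquad
\sum_{\substack{w\leq|\fp|<w^2\\ \fp\notin S}}g(\fp)\leq s.
\end{equation}
Moreover, for $z\geq 2$,
\begin{equation}\label{whole}
\prod_{\substack{|\fp|<z\\ \fp\notin S}}(1-g(\fp))\gg(\log z)^{-s}.
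\end{equation}
\end{lem}
\begin{proof}
By Mertens' theorem for $k$,
$$-\sum_{w\leq|\fp|<w^2}\log\Big(1-\frac{s}{|\fp|}\Big)\longrightarrow s\log 2\qquad(w\to\infty).$$
The left side is therefore at most $s$ for all $w\geq w_0$, where we may take $w_0>2s$. We put all primes of norm less than $w_0^2$ into $S_0$. The first bound in (\ref{block}) then follows from (\ref{gbound}) when $w\geq w_0$, and the product is empty when $w<w_0$. The second bound follows from the first because $y\leq-\log(1-y)$. The estimate (\ref{whole}) is another consequence of (\ref{gbound}) and Mertens' theorem.
\end{proof}

\section{The Sieve}\label{sievesec}

\subsection{The Sieve Decomposition}

We use the Brun--Hooley sieve, in the form described by Ford and Halberstam \cite{fh}. As we are sifting by prime ideals we give the details. For a large $z$ and $j\geq 1$ let
$$\cP_j=\{\fp\notin S:z^{2^{-j}}\leq|\fp|<z^{2^{1-j}}\},\qquad h_j=4s+2j.$$
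These sets partition the primes outside $S$ of norm less than $z$, and only finitely many of them are nonempty. Given $(a,b)\in\ca$, let $\nu_j$ be the number of primes in $\cP_j$ which divide $F(a,b)$. Let $\chi_j$ be $1$ if $\nu_j=0$ and $0$ otherwise, and put
$$y_j=\sum_{i=0}^{h_j}(-1)^i\binom{\nu_j}{i},\qquad u_j=\binom{\nu_j}{h_j+1}.$$
Since $h_j$ is even, $y_j=\binom{\nu_j-1}{h_j}$ whenever $\nu_j\geq 1$. Hence
\begin{equation}\label{bonf}
0\leq\chi_j\leq y_j\leq\chi_j+u_j.
\end{equation}
The identity
$$\prod_j y_j-\prod_j\chi_j=\sum_j(y_j-\chi_j)\prod_{i<j}\chi_i\prod_{i>j}y_i$$
now shows that
\begin{equation}\label{lower}
\prod_j\chi_j\geq\prod_j y_j-\sum_j u_j\prod_{i\ne j}y_i=\sum_{\fd\mid F(a,b)}\lambda(\fd),
\end{equation}
say. The weight $\lambda$ is supported on products of primes from the sets $\cP_j$. It equals $\mu(\fd)$ if $\fd$ has at most $h_j$ prime factors in each $\cP_j$, with the possible exception of one $j$ for which it has $h_j+1$. Otherwise it is zero. As $\sum_{j\geq 1}h_j2^{1-j}=8s+8$, we have $\lambda(\fd)=0$ unless
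\begin{equation}\label{support}
|\fd|\leq z^{8s+9}.
\end{equation}

\subsection{The Main Term}

\begin{lem}\label{mainterm}
We have $\sum_\fd\lambda(\fd)g(\fd)\gg(\log z)^{-s}$.
\end{lem}
\begin{proof}
Replace the conditions $\fp\mid F(a,b)$ by independent random events of probability $g(\fp)$. Our sum is then the expectation of the right side of (\ref{lower}). Writing $Y_j$ and $U_j$ for the expectations of $y_j$ and $u_j$, it is equal to
$$\prod_jY_j-\sum_jU_j\prod_{i\ne j}Y_i.$$
From (\ref{bonf}) and (\ref{block}) we get
$$Y_j\geq\prod_{\fp\in\cP_j}(1-g(\fp))\geq e^{-s}$$
and
$$U_j\leq\frac{s^{h_j+1}}{(h_j+1)!}\leq\Big(\frac{es}{h_j+1}\Big)^{h_j+1}\leq\Big(\frac e4\Big)^{4s+2j+1}.$$
Since $e^5<4^4$ and $e/4<0.68$, it follows that
$$\sum_j\frac{U_j}{Y_j}\leq\sum_{j\geq 1}(0.68)^{2j+1}<\frac23.$$
The sum is therefore at least $\frac13\prod_jY_j$, and (\ref{whole}) completes the proof.
\end{proof}

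\subsection{Polynomials in One Variable}\label{onevar}

\begin{lem}\label{one}
There is a $t\in k$, lying in $B_v$ for all $v\in S$, such that at all but at most $R$ of the primes outside $S$ the number $t$ is integral and $f(t)$ is a unit.
\end{lem}
\begin{proof}
Take $z=H^{m/(8s+10)}$ and sum (\ref{lower}) over $\ca$. By (\ref{support}) and Lemma \ref{lod}, the number of $(a,b)\in\ca$ for which $F(a,b)$ has no prime factor $\fp\notin S$ with $|\fp|<z$ is at least
$$X\sum_\fd\lambda(\fd)g(\fd)+O\big(H^{2m-1/(8s+10)}(\log H)^s\big).$$
Lemma \ref{mainterm} shows that this is positive for large $H$. Choose such a pair, and suppose that $F(a,b)$ has $\nu$ prime factors outside $S$. By (\ref{size}),
$$z^\nu\ll H^{ms}=z^R,$$
so $\nu\leq R$ once $H$ is large enough. At any other prime outside $S$ the integers $b$ and $b^df(a/b)$ are both units, as their product is $F(a,b)$. We may thus take $t=a/b$.
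\end{proof}

\subsection{Proof of Proposition \ref{almost}}

We return to the notation of the proposition. By weak approximation choose $P\in k^l$, lying in every $B_v$, with $f(P)\ne 0$. Let $T$ be the finite set of primes outside $S$ at which $f(P)$ is not a unit. Our assumption on $S$ allows us to choose $P'\in k^l$ such that $f(P')$ is a unit at all the primes of $T$. Consider
$$f^*(y)=f(P+y(P'-P))\in k[y].$$
If $f^*$ is constant then $T$ is empty and $t=P$ will do.

Otherwise let $f_1\in\cO[y]$ be a separable polynomial with the same roots as $f^*$. Its degree is at most $d$. Let $S'$ be a finite set containing $S$, $T$ and the set $S_0$ attached to $f_1$. We take it so large that, at any prime outside $S'$, the value $f^*(y)$ is a unit whenever $y$ is integral and $f_1(y)$ is a unit. Apply Lemma \ref{one} to $f_1$ and $S'$, requiring $y$ to be close to $1$ at the primes of $T$ and close to $0$ at the other places of $S'$. The point $t=P+y(P'-P)$ then lies in $B_v$ for all $v\in S$. The value $f(t)$ is a unit at each prime of $S'\setminus S$, and also at all but at most $R(\deg f_1)\leq R(d)$ of the primes outside $S'$. This proves the proposition.

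\section{Conclusion}

\subsection{Proof of Theorem \ref{main}}

Let $q=[K:k]$. Suppose that (\ref{eq}) is soluble in every $k_v$ but that its solutions over $k$ form a thin set, possibly empty. We will reach a contradiction.

For $\gamma\in\Gal(k/k_0)$, extend $\gamma$ to an automorphism of $\bar k$ and let $K_\gamma=\gamma(K)$. This is an extension of $k$ of degree $q$, and a norm form for it is obtained by applying $\gamma$ to the coefficients of $\bN$. Let $V_\gamma$ be the corresponding variety (\ref{eq}), and let $V$ be the original one. Because $\gamma$ fixes $f$, it gives bijections
$$V(k)\to V_\gamma(k)\qquad\text{and}\qquad V(k_v)\to V_\gamma(k_{\gamma v}).$$
The first of these preserves thinness. Thus each $V_\gamma$ has points everywhere locally, and each $V_\gamma(k)$ is thin. Each $K_\gamma$ satisfies the Hasse norm principle, since $q$ is prime.

We next verify the first condition of Lemma \ref{key} for the family of all the $K_\gamma$. There are three cases.
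\begin{enumerate}
\item Suppose that $v$ is above $W$. Take any $t\in k_0^l$ with $f(t)\ne 0$. By hypothesis $f(t)\in N_{\gamma^{-1}v}(K)$, and so $f(t)\in N_v(K_\gamma)$, for every $\gamma$.
\item Suppose that $v$ is not above $W$ and is inert in some $K_\gamma$. A point of $V_\gamma(k_v)$ gives a $t$ for which the valuation of $f(t)$ is divisible by $q$. As $v$ is unramified in all the conjugates of $K$, Lemma \ref{local} shows that $f(t)$ is a local norm from each of them.
\item Suppose that $v$ is not above $W$ and is inert in no $K_\gamma$. Then $N_v(K_\gamma)=k_v^*$ for all $\gamma$, and any $t$ with $f(t)\ne 0$ suffices.
\end{enumerate}

Lemma \ref{key} now gives a set of at most $R$ primes, not above $W$, which contains an inert prime for every $K_\gamma$. But $\fp$ is inert in $K_\gamma$ precisely when $\gamma^{-1}\fp$ is inert in $K$. This contradicts the second hypothesis of the theorem, and the proof is complete.

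\subsection{Proof of Corollary \ref{cor}}\label{exsec}

We first note that a suitable $\Phi$ exists. Take a prime $p>M$ and require that
$$\Phi(x)\equiv(x-p)(x-1)(x-2)\cdots(x-M+1)\pmod{p^2}.$$
Then $p$ divides $\Phi(0)$ exactly once and does not divide the discriminant. The Galois group can be forced to be $S_M$ by prescribing the factorisation of $\Phi$ modulo three further primes.

The field $k$ in (\ref{example}) is Galois over $\Q$. We claim that $\alpha$ is not a $q$th power in $k$. Let $E=\Q(\theta_1,\ldots,\theta_M)$. If the claim were false, Kummer theory would give a $c\in\Q^*$ for which $\alpha/c$ is a $q$th power in $E(\zeta_q)$. It would then be a $q$th power in $E$, since $[E(\zeta_q):E]$ is prime to $q$. The valuations of $\alpha$ at the primes of $E$ above $p$ would thus all be congruent modulo $q$. However, $p$ is unramified in $E$. At each prime above it exactly one root $\theta_i$ has valuation $1$ and the others are units, so that $\alpha$ has valuation $i$. Every $i$ occurs, by transitivity. This proves the claim, and $K/k$ is cyclic of degree $q$.

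The $\theta_i$ are units away from $W$, so $K/k$ is unramified away from $W$. At a place $v$ above $W$ every nonzero rational number is a $q$th power in $k_v$, by the choice of $c_1,\ldots,c_u$. The first hypothesis of Theorem \ref{main} follows.

For the second, list the elements of $\F_q^{R+1}$ as $e_1,\ldots,e_M$. To a linear form $L$ on $\F_q^{R+1}$ attach the number
$$\alpha_L=\prod_{i=1}^M\theta_i^{L(e_i)},$$
which is well defined up to $q$th powers of monomials in the $\theta_i$. If $L\ne 0$ then it takes each value in $\F_q$ exactly $M/q$ times, as does the sequence $1,\ldots,M$. Every permutation of the roots is induced by an automorphism of $k$. Hence $\alpha_L$ agrees, up to such a $q$th power, with $\gamma(\alpha)$ for some $\gamma\in\Gal(k/\Q)$.

Now let $\fp_1,\ldots,\fp_R$ be primes not above $W$. Reduction of $\alpha_L$ defines a homomorphism from the group of linear forms, which has order $q^{R+1}$, to
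$$\prod_{j=1}^R\F_{\fp_j}^*/\F_{\fp_j}^{*q},$$
which has order $q^R$. Its kernel contains some $L\ne 0$. For the corresponding $\gamma$, the number $\alpha$ is a $q$th power modulo each $\gamma^{-1}\fp_j$, and so all of these primes split in $K$. The second hypothesis holds, and Theorem \ref{main} gives the corollary.

\subsection{Proof of Theorem \ref{second}}

Let $d=\deg f$ and $G=\Gal(\bar k/k)$. Say that $\sigma\in G$ is bad for $K$ if the lengths of its cycles on the embeddings of $K$ have a common factor greater than $1$. This is an open and closed condition on $\sigma$. An unramified prime is bad for $K$ exactly when its Frobenius elements are.

Let $S_1$ be the set of places at which $f(t)=y^n\ne 0$ has no solution. The curve $y^n=f(t)$ is geometrically integral, as $f$ is separable, so $S_1$ is finite by Weil's bound and Hensel's lemma. By a \emph{type} we mean a choice, for each $v\in S_1$, of a coset $C_v\in k_v^*/k_v^{*n}$ which contains a value of $f$ on $k_v$. There are finitely many types.

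Fix a type. Let $\mathcal F$ be the family of extensions $K/k$ of degree $n$ which satisfy the Hasse norm principle, have $C_v\subseteq N_v(K)$ for all $v\in S_1$, and give a thin set of solutions to (\ref{eq}). For $K\in\mathcal F$ let
$$\Omega_K=\{(\sigma_1,\ldots,\sigma_R)\in G^R:\text{some }\sigma_i\text{ is bad for }K\}.$$
This is a closed subset of the compact space $G^R$.

Any finitely many members $K_1,\ldots,K_j$ of $\mathcal F$ satisfy the hypotheses of Lemma \ref{key}. Indeed, we may take $f(t)\in C_v$ for $v\in S_1$ and $f(t)\in k_v^{*n}$ elsewhere. Choose Frobenius elements for the primes which the lemma provides, and add copies of the identity if there are fewer than $R$. The resulting tuple lies in $\Omega_{K_1}\cap\ldots\cap\Omega_{K_j}$. By compactness there is one tuple which lies in $\Omega_K$ for all $K\in\mathcal F$.

Choose such a tuple for each type, and let $\Sigma$ be the set of all their entries. Suppose that $K$ is as in the theorem and that (\ref{eq}) is soluble everywhere locally. The local solutions at the places of $S_1$ determine a type for which $C_v\subseteq N_v(K)$. No element of $\Sigma$ is bad for $K$, so $K$ is not in the corresponding family $\mathcal F$. The set of solutions is therefore not thin, and Theorem \ref{second} follows.

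It remains to justify the remark about $\Q(c^{1/q})$. If $\sigma\in\Sigma$ does not fix $\zeta_q$ then it acts on the roots of $x^q-c$ as an affine map of $\F_q$ which is not a translation, so it has a fixed point. If $\sigma$ fixes $\zeta_q$ then $c\mapsto\sigma(c^{1/q})/c^{1/q}$ is a homomorphism from $\Q^*$ to the $q$th roots of unity, and $\sigma$ fixes all the roots when $c$ is in its kernel. The intersection of these kernels is the required subgroup of finite index.

\end{document}
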